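\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{problem}[theorem]{\bf Problem}

\begin{document}

\title{Locally planar 4-connected graphs are prism-hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is prism-hamiltonian if its Cartesian product with $K_2$ has a Hamilton cycle. We prove that every 4-connected graph embedded in a surface of Euler genus $g\geq 1$ with face-width at least $10^6\log_2^2(2g)$ is prism-hamiltonian. To do so we show that all vertices of such a graph lie in a closed disc bounded by one of its cycles. Face-width of order $\log g$ is necessary.
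\end{abstract}

\section{Introduction}

A recurring question about embedded graphs is how much connectivity forces a given kind of spanning subgraph. The usual scale of answers is the following list of properties, each of which implies the next \cite{kaiser}: having a Hamilton cycle, having a Hamilton path, being prism-hamiltonian, having a 2-walk (a closed spanning walk that visits no vertex more than twice), and having a 3-tree (a spanning tree of maximum degree at most three).

In the plane, 4-connected graphs are hamiltonian \cite{tutte} and 3-connected graphs have 2-walks \cite{gr}. The conjecture of Rosenfeld and Barnette \cite{rb} that 3-connected planar graphs are prism-hamiltonian is false \cite{sp1}, but \v Spacapan \cite{sp2} proved it for graphs of minimum degree at least four.

On other surfaces one assumes that the embedding is locally planar, that is, that its face-width is large in terms of the genus. Some dependence on the genus is unavoidable \cite{ahl}. Following Thomassen's work on trees in triangulations \cite{th}, Ellingham and Gao \cite{eg} found 3-trees in locally planar 4-connected triangulations. Yu \cite{yu} proved that all locally planar 4-connected graphs have 2-walks, with a bound on the face-width that is exponential in the genus. Biebighauser and Ellingham \cite{be} moved one step up the scale for triangulations, showing that locally planar 4-connected triangulations are prism-hamiltonian. Spanning planar subgraphs are a central tool in this area; see also \cite{begmr,kno}.

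In this paper we prove that {\em every 4-connected graph embedded in a surface of Euler genus $g\geq1$ with face-width at least $10^6\log_2^2(2g)$ is prism-hamiltonian.} This strengthens the three results on 4-connected graphs just mentioned, and it replaces the exponential bound by a polylogarithmic one. To our knowledge such a bound is new even for 2-walks and 3-trees.

The result places this class exactly on the scale, since for $g\geq4$ its members need not have a Hamilton path. For $g\geq3$, 4-connectivity cannot be weakened to 3-connectivity and minimum degree four. The face-width has to be at least of order $\log g$, so our bound is within one logarithmic factor of the truth. We do not close this gap.

The proof rests on a structural theorem of independent interest: a graph as above has a cycle that bounds a closed disc containing {\em all} of its vertices. The subgraph in this disc is a circuit graph, and the theorem of \cite{sp2} applies to it. We construct the disc in $O(\log g)$ rounds, each of which halves the topological complexity of what is left. A round uses a graph that minimizes length minus a reward for cycle rank. This is a variant of the shortest cut graphs of Erickson and Har-Peled \cite{eh}, and we estimate its cycle rank by a girth argument that goes back to Erd\H os and P\'osa \cite{ep}. Logarithmic width conditions are known for colouring problems from the work of Postle and Thomas \cite{pt}, by a different method.

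\section{Preliminaries}

Our terminology for embedded graphs follows \cite{mt}. The {\em face-width} of an embedding is the least number of points in which a non-contractible closed curve meets the graph. A 2-connected plane graph is a {\em circuit graph} if it becomes 3-connected when a new vertex is joined to all vertices of its outer cycle. A {\em cactus} is a connected graph whose blocks are edges or cycles and in which no vertex belongs to three blocks.

\begin{theorem}[{\cite[Theorem 3.20 and Proposition 2.1]{sp2}}]\label{planar}
A circuit graph in which every vertex not on the outer cycle has degree at least four has a spanning bipartite cactus. A graph with a spanning bipartite cactus is prism-hamiltonian.
\end{theorem}

\begin{lemma}\label{moore}
Let $H$ be a multigraph with at most $n$ edges, which have positive lengths of sum $\Lambda$. If every cycle has length at least $w$, then the cycle rank of $H$ is at most $\Lambda(2\log_2n+2)/w$.
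\end{lemma}
\proof
Suppose that $H$ has a cycle. Repeatedly delete vertices of degree at most one and suppress vertices of degree two. Each remaining component is a loop or has minimum degree at least three, so it has a cycle with at most $2\log_2n+2$ edges. One of these edges represents a path or cycle of $H$ of length at least $w/(2\log_2n+2)$. Deleting it lowers the cycle rank by one, and we repeat.
\qed

Until the end of the proof of Theorem \ref{disc}, $G$ is a 3-connected graph embedded in a closed surface $\Sigma$ of Euler genus $g\geq1$, with face-width at least
$$w=10^6\log_2^2(2g)\,.$$
Every face of $G$ is then a disc bounded by a cycle. A {\em patch} is a closed disc in $\Sigma$ bounded by a cycle of $G$.

\begin{definition}
A layout is a family of disjoint patches together with a family of internally disjoint arcs, called gates. Each gate joins two vertices on the boundary of the same patch, and its interior lies in a face of $G$ outside the patches. The regions of the layout are the compact connected surfaces obtained by deleting the interiors of the patches and cutting along the gates. Every boundary component of a region is required to contain a gate.
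\end{definition}

Cutting produces two copies of each gate, which we count as different gates. A boundary component of a region consists alternately of gates and {\em sides}. The sides are paths, possibly trivial, and they all lie on one patch. The {\em rank} of a region $W$ is the dimension of $H_1(W;\mathbb Z_2)$. A region of rank $h$ has at most $h+1$ boundary components, and a region of rank $0$ is a disc. A region is {\em finished} if it is a disc with at most three gates.

Inside a region $W$ we treat the gates as edges. The {\em radial graph} of $W$ has a node for each vertex and each face in $W$, and an edge of length $1/2$ for each incidence between a vertex and a face. From now on a {\em curve} is a walk in the radial graph, $|\gamma|$ is the length of a curve $\gamma$, and distances are measured by curves in the region under consideration. Thus two vertices of a common face are at distance at most one.

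\begin{definition}
A region $W$ is $t$-thick if
\begin{itemize}
\item[(T1)] every closed curve of length less than $w$ is contractible in $W$;
\item[(T2)] every curve of length less than $t$ between two vertices of $\partial W$ is homotopic, with fixed ends, to a path in $\partial W$ that contains at most one gate.
\end{itemize}
\end{definition}

It suffices to check (T1) for cycles. Given (T1) and $t\leq w$, it suffices to check (T2) for paths. For a path, (T2) says that it cuts off a disc with at most one gate.

Patches will be enlarged by the next lemma. The disc $Z$ in it is allowed to touch itself along its boundary. In that case we regard $Z$ as cut open, and we distinguish the copies of a vertex.

\begin{lemma}\label{grow}
Let $Z$ be a closed disc in a region $W$, bounded by a nontrivial path $B\subseteq\partial W$ and an arc $A$ that crosses no edge. Let $\Phi$ be a set of vertices of $Z$ such that
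\begin{itemize}
\item[(a)] $\Phi$ contains all inner vertices of $A$;
\item[(b)] every face of $Z$ that is not an entire face of $G$ is incident with $\Phi$;
\item[(c)] every vertex of $\Phi$ is joined to $A$ by a curve in $Z$ whose vertices lie in $\Phi$.
\end{itemize}
Then the patch at $B$ can be enlarged by faces of $Z$ not incident with $\Phi$, so that $B$ is replaced by a path $B^+$ with the same ends, and each edge of $B^+$ lies on a remaining face of $Z$ that is incident with $\Phi$.
\end{lemma}
\proof
Suppose that a face $f$ of $Z$ has an edge on $B$ and no vertex in $\Phi$. By (b) it is a face of $G$. Let $u$ and $v$ be its first and last vertex on $B$. Replace the subpath of $B$ between $u$ and $v$ by the $uv$-path of $\partial f$ that separates $f$ from $A$, and add the part between the two paths to the patch. By (c) this part has no vertex in $\Phi$, and by (a) we again have a patch. Repeat as long as possible.
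\qed

For the $i$-th edge of $B^+$ choose a vertex $y_i\in\Phi$ on such a face. We call $y_1,\ldots,y_m$ the {\em contacts}. Consecutive contacts are joined by a curve of length at most two through a vertex of $B^+$. The first and the last contact are at distance at most one from the respective ends of $B$.

\section{The proof of the main result}

We construct a layout in which all regions are finished, by alternating two operations. The first reduces the number of gates of a region, at a small cost in thickness. The second halves the rank and creates new gates.

\begin{lemma}\label{wall}
Let $W$ be a $t$-thick region with nonempty boundary, where $t\geq20$. By enlarging patches and adding gates, $W$ can be replaced by finished regions and one $(t-10)$-thick region $W'$, which is homeomorphic to $W$ and has at most three gates on each boundary component.
\end{lemma}
\proof
We treat all boundary components with at least four gates simultaneously. Let one of them be
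$$B_1,a_1,B_2,a_2,\ldots,B_k,a_k\,,$$
where the $B_i$ are sides, the $a_i$ are gates and $k\geq4$. Let $I$ be the path $B_2,a_2,\ldots,B_{k-1}$, and work with a lift of $I$ to the universal cover of $W$. By (T2), $I$ is at distance at least $t-1$ from the lifts of $a_k$, from the other lifts of $I$, and from the other boundary components of the cover. (If $W$ is a disc, this uses $k\geq4$.)

Consider the union of the closed faces that have a vertex at distance at most three from $I$. Its frontier contains a path $\omega$ from $B_1$ to $B_k$ that separates $I$ from $a_k$ and meets the boundary only in its ends. All vertices of $\omega$ are at distance four from $I$. Let $Z$ be the disc cut off by $\omega$ that contains $I$. By the distance estimates, $Z$ embeds in $W$ and is disjoint from the discs chosen for other boundary components.

Apply Lemma \ref{grow} to $Z$, where $B=B_1\cap Z$ and $\Phi$ is the set of the other vertices of $\partial Z$. We may take the first contact on $B_2$, since the first face contains $a_1$. The last contact is not on $I$, since it is within distance one of $\omega$. Two consecutive contacts cannot lie one on $I$ and one on $\omega$. By (T2) they also cannot lie on two sides $B_i$ and $B_j$ with $2\leq i\leq j-2$. Hence each of $B_2,\ldots,B_k$ contains a contact.

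For $j=2,\ldots,k$ add a gate from $B^+$ to $B_j$, so that these gates do not cross. For the gate $a'$ to $B_k$ use the last edge of $B^+$ whose face meets $B_k$, and the later end of this edge. The regions between $a_1$ and $a'$ are finished. In the remaining region $W'$, our boundary component has only the gates $a_k$ and $a'$.

Clearly $W'$ satisfies (T1), and it satisfies (T2) if it is a disc. Otherwise let $\gamma$ be a curve in $W'$ of length less than $t-10$ between two boundary vertices. An end of $\gamma$ that is not on $\partial W$ lies on a path $B^+$ beyond $a'$, so it is within distance one of $\omega$. Prolong $\gamma$ from such an end to $I$, inside $Z$, by a curve of length at most five. This gives a curve in $W$ of length less than $t$. In the universal cover, ends that were separated along the boundary by a lift of $a_k$ still are, and ends that were separated by a lift of $a'$ are now separated by the corresponding lift of $a_{k-1}$. Ends on different boundary components remain on different components. So (T2) for $W$ gives (T2) for $W'$.
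\qed

In the next two lemmas $W$ is a $t$-thick region of rank $h$ with at most three gates on each boundary component, where
$$1\leq h\leq g,\qquad 30\leq t\leq30\log_2(2g)\,,$$
and $t$ is an integer. We allow $W=\Sigma$. Set $\lambda=3t$, and let $T$ be a set consisting of one end of each gate of $W$. Then $|T|\leq3(h+1)\leq6h$.

\begin{definition}
A frame is a connected subgraph $\Gamma$ of the radial graph of $W$ such that $T\subseteq V(\Gamma)$, the map $\pi_1(\Gamma)\to\pi_1(W)$ is onto, no cycle of $\Gamma$ is contractible in $W$, and the cycle rank $\rho(\Gamma)$ is at most $2h$. Its cost is its total length minus $\lambda\rho(\Gamma)$.
\end{definition}

The components of $W-\Gamma$ are the {\em cells} of $\Gamma$. Each cell is a disc containing at most one arc of $\partial W$. We call it {\em outer} if it contains such an arc and {\em inner} otherwise. Frames exist: start with the radial graph and repeatedly delete an edge that separates an inner cell from another cell. The resulting graph has cycle rank $h$.

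Fix a frame $\Gamma$ of minimum cost. It has no leaf outside $T$. Its {\em branch nodes} are the nodes in $T$ and the nodes of degree at least three (if there are none, we choose one node arbitrarily). They divide $\Gamma$ into {\em legs}. A leg is {\em long} if its length is at least $20\lambda$, and {\em short} otherwise. The {\em middle part} of a long leg consists of its points at distance more than $3\lambda$, along the leg, from both ends. We refer to the left and the right of a leg as its two {\em banks}. A {\em jump} is a path or a cycle of the radial graph that starts and ends on $\Gamma$ and is otherwise disjoint from $\Gamma$.

\begin{lemma}\label{frame}
The frame $\Gamma$ has the following properties.
\begin{itemize}
\item[(i)] The union of the short legs has cycle rank at most $h/2$.
\item[(ii)] If a long leg has an inner cell on one bank, then it has the same cell on the other bank.
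\item[(iii)] Every jump $\beta$ with $|\beta|<\lambda$ cuts off from a cell a disc bounded by $\beta$ and a path $\pi(\beta)$ of $\Gamma$.
\item[(iv)] Let $\gamma$ be a curve composed of jumps and edges of $\Gamma$, with $|\gamma|<\lambda$. Let $\hat\gamma$ be the walk in $\Gamma$ obtained by replacing each jump $\beta$ by $\pi(\beta)$. If $\hat\gamma$ meets the middle part of a long leg, then $\hat\gamma$ is contained in this leg and $|\hat\gamma|\leq|\gamma|$.
\end{itemize}
\end{lemma}
\proof
(i) There are at most $3\rho(\Gamma)+2|T|\leq18h$ legs, and by (T1) every cycle of $\Gamma$ has length at least $w$. By Lemma \ref{moore}, the cycle rank $h_0$ of the union of the short legs satisfies
$$h_0\leq\frac{18h\cdot20\lambda\cdot(2\log_2(18g)+2)}{w}\leq\frac{18\cdot1800\cdot11}{10^6}\,h<\frac h2\,.$$

(ii) Otherwise deleting the interior of this leg gives a frame whose cost is smaller by at least $19\lambda$.

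(iii) The kernel of $H_1(\Gamma;\mathbb Z_2)\to H_1(W;\mathbb Z_2)$ is spanned by the boundaries of the inner cells. By (ii) these consist, modulo two, of short legs. Hence $\rho(\Gamma)\leq h+h_0<2h$. If $\Gamma\cup\beta$ had no contractible cycle, it would therefore be a cheaper frame. So there is a path $\pi$ of $\Gamma$ (trivial if $\beta$ is closed) such that $\beta\cup\pi$ bounds a disc. The interior of this disc is disjoint from $\Gamma$, because $\Gamma$ has no contractible cycle and all its leaves lie on $\partial W$.

(iv) Let $\beta$ be a jump with $|\beta|<\lambda$, and let $\sigma$ be a subpath of $\pi(\beta)$ with no inner branch node. Add $\beta$ to $\Gamma$ and delete the interior of $\sigma$. The argument for (iii) shows that $\Gamma\cup\beta$ has at most two contractible cycles, one on each bank of $\beta$. We have destroyed one of them. If the other remains, delete one of its edges. The result is a frame of cycle rank at least $\rho(\Gamma)-1$, and so
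$$|\sigma|\leq|\beta|+\lambda<2\lambda\,.$$
If $\pi(\beta)$ itself has no inner branch node, then replacing it by $\beta$ gives a frame of the same cycle rank, and so $|\pi(\beta)|\leq|\beta|$.

Consequently, if $\pi(\beta)$ contains a point of a leg that is more than $2\lambda$ from both ends of the leg, then $\pi(\beta)$ lies in this leg and is not longer than $\beta$. Now start at a point of $\hat\gamma$ in a middle part, and apply this to the jumps of $\gamma$ one after another, in both directions. The total displacement is less than $\lambda$, so we always stay more than $2\lambda$ from the ends of the leg.
\qed

Any curve with both ends on $\Gamma$ can be shortened to one composed of jumps and edges of $\Gamma$. So by (iv), a curve of length $\ell<\lambda$ that starts in the middle part of a leg can reach $\Gamma$ only on the same leg, within distance $\ell$ along it.

\begin{lemma}\label{half}
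By adding, enlarging and merging patches and adding gates, all inside $W$, the region $W$ can be replaced by finished regions and by $t$-thick regions that have nonempty boundary and rank at most $h/2$.
\end{lemma}
\proof
Call a long leg {\em active} if it lies on a cycle of $\Gamma$. Let $X$ be obtained from $\Gamma$ by deleting the middle parts of the active legs. Every cycle of $X$ consists of short legs, so $X$ has cycle rank at most $h/2$. In particular there is an active leg. Let $N$ be the set of vertices at distance at most $t$ from $X$.

On each active leg $e$, denote by $z_{-31},\ldots,z_{31}$ consecutive vertices, with $z_0$ as close as possible to the midpoint of $e$. By Lemma \ref{frame}(iv),
\begin{equation}\label{far}
\begin{array}{c}
\mbox{a node of $e$ that is less than $\lambda$ from some $z_i$ along $e$}\\
\mbox{is at distance at least $\lambda$ from $X$.}
\end{array}
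\end{equation}

\medskip
{\em Step 1: filling the cells.} Let $F$ be a cell incident with an active leg, cut open to a closed disc. If $F$ is outer, apply Lemma \ref{grow} with $Z=F$, with $B$ the arc of $\partial W$ in $F$, and with $\Phi$ the set of vertices of $F$ in $N\cup\Gamma$. Note that the face at each gate is incident with $T\subseteq N$.

If $F$ is inner, choose an active leg on its boundary. Let $f$ be the face through which this leg passes between $z_{30}$ and $z_{31}$. By Lemma \ref{frame}(ii) the closure of $f$ is disjoint from $\partial W$, and by (iv) the only vertices of $\Gamma$ on $\partial f$ are $z_{30}$ and $z_{31}$. We make the closure of $f$ a new patch, called the {\em seed} of $F$. Let $B$ and $B'$ be the two paths of $\partial f$ between $z_{30}$ and $z_{31}$. Apply Lemma \ref{grow} to $B$ and $Z=F-f$, where $\Phi$ consists of the vertices of $Z$ in $N\cup\Gamma\cup B'$ other than the two ends of $B$.

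\medskip
{\em Claim. Let $e$ be an active leg and $z\in\{z_{-10},z_{10}\}$. On each bank of $e$ there is now a curve of length at most two from $z$ to a patch.}

This is clear if $z$ lies on $\partial W$ on the given bank. Otherwise let $F$ be the cell at $z$ on this bank. Let $y_1,\ldots,y_m$ be the contacts in $F$, and let $y_0$ and $y_{m+1}$ be the ends of $B$. We associate with $y_i$ a node $y_i'$ of $\Gamma$ on $\partial F$. If $y_i\in\Gamma$, set $y_i'=y_i$. If $y_i\in N-\Gamma$, follow a shortest curve towards $X$ until it first meets $\Gamma$. If $y_i\in B'-\Gamma$, go through $f$ to an end of $B'$.

Let $A$ be the arc of $\partial F$ that joins the ends of $B$ and contains $z$. The nodes $y_0',\ldots,y_{m+1}'$ lie on $A$, and the first and the last are its ends. So for some $i$ the vertex $z$ lies between $y_i'$ and $y_{i+1}'$ on $A$, possibly coinciding with one of them. These two nodes are joined in $F$ by a curve $\gamma$ of length at most $2t+2<\lambda$.

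The walk $\hat\gamma$ runs along $\partial F$ and uses no edge of $\partial W$. Hence either it passes through $z$, or $F$ is inner and it passes through $f$ on the bank of $B$. In both cases Lemma \ref{frame}(iv) shows that $\hat\gamma$ stays on one bank of one leg and that $|\hat\gamma|\leq|\gamma|$. By (\ref{far}), neither $y_i$ nor $y_{i+1}$ is in $N$, and so $|\gamma|\leq4$. Neither of them is in $B'-\Gamma$, because the ends of $B'$ are far from $z$ and are not on the bank of $B$. Thus $y_i$ and $y_{i+1}$ are the ends of $\hat\gamma$. We have $|\gamma|\leq2$, and $|\gamma|\leq1$ if $i\in\{0,m\}$.

In the second case, since the ends of $B$ are not contacts, $|\hat\gamma|\geq3$, or $|\hat\gamma|\geq2$ if $i\in\{0,m\}$. This is a contradiction. So $\hat\gamma$ passes through $z$. Then $z$ is within distance one of $y_i$ or $y_{i+1}$ along $e$, and the claim follows.

\medskip
{\em Step 2: cutting the active legs.} Let $e$ be an active leg. The claim gives two curves $\alpha_-$ and $\alpha_+$ that join the patches on the two banks of $e$ and stay within distance two of $z_{-10}$ and $z_{10}$, respectively. We shorten them to paths that meet the patches only in their ends. By Lemma \ref{frame}(iv) they are at distance at least $16$ from each other.

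On each bank, the space between $e$ and the patches is simply connected. So $\alpha_-$ and $\alpha_+$, together with two paths $B_1$ and $B_2$ on patch boundaries, enclose a disc $Q_e$ through which $e$ passes. The discs $Q_e$ are pairwise disjoint. A shortest curve from a vertex of $N$ to $X$ enters no patch, and by (\ref{far}) it avoids $\alpha_-$ and $\alpha_+$. Hence $Q_e$ contains no vertex of $N$, and therefore no gate of $W$. We now treat the active legs one at a time.

Suppose that $B_1$ and $B_2$ lie on the same patch. Apply Lemma \ref{grow} with $Z=Q_e$ and $B=B_1$, where $\Phi$ is the set of the other vertices of $\partial Q_e$. The first contact is not on $\alpha_+$, the last is not on $\alpha_-$, and two consecutive contacts cannot lie one on each. So some contact lies on $B_2$, and we add a gate from $B_1^+$ to $B_2$.

Suppose that $B_1$ and $B_2$ lie on different patches. Then $Q_e$ contains two disjoint paths of $G$ from $B_1$ to $B_2$. Indeed, otherwise the planar form of Menger's theorem gives a curve from $\alpha_-$ to $\alpha_+$ through at most one vertex. The two patches and the band between the two paths form a single patch. We add a gate parallel to one edge of each of the two paths. Each of these gates cuts off a finished region.

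\medskip
{\em Step 3: the new regions.} Imagine the legs pushed slightly off the seeds, across the paths $B'$. After Step 1, the part of $W$ outside the patches is a regular neighbourhood of $\Gamma$, together with the inner cells that are incident with no active leg. Step 2 cuts this surface once across each active leg. So, apart from the finished regions just mentioned, every new region $W'$ is a regular neighbourhood of a component of $X$ with some inner cells attached.

It follows that $W'$ has nonempty boundary and rank at most $h/2$, and that every component of $W'-X$ that meets $\partial W'$ is a collar. Each boundary component of $W'$ contains an old or a new gate, and the ends of every gate lie on one patch. So we have a layout. Each new gate of $W'$ is joined to $X$ by a {\em stub}, an arc that follows one half of an active leg $e$ from $X$ to $\alpha_-$ or $\alpha_+$ and then continues inside $Q_e$.

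For an active leg $e$, take the new gate in $Q_e$, or an arc along the band in $Q_e$. Prolong it through the patches, within the cells on the two banks, until it reaches $\partial W$ at both ends or closes up in a seeded cell. Call the result $\delta_e$. It crosses $e$ an odd number of times, it crosses no other leg, and it is not crossed by any curve of a new region. A closed curve that is contractible in $W$ crosses $\delta_e$ an even number of times.

We check (T1). A cycle in $W'$ of length less than $w$, pushed into the interior of $W'$, bounds a disc in $W$. If this disc is not contained in $W'$, it contains a patch that is not attached to $\partial W$. This patch grew from a seed, and the disc contains it together with its gates. So the disc contains a closed curve $\delta_e$. But a cycle of $\Gamma$ through $e$ crosses $\delta_e$ an odd number of times, a contradiction.

We check (T2). Let $\gamma$ be a path in the radial graph of $W'$ that has length less than $t$ and joins two boundary vertices.

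Suppose first that $\gamma$ misses $X$. Then it lies in a collar, so it cuts off a disc disjoint from $X$. This disc contains no old gate, since each old gate has an end in $X$. If it contained two new gates, $\gamma$ would meet both of their stubs. We would get a curve of length less than $t+4<\lambda$ that crosses no $\delta_e$ and joins middle-part nodes of two different halves of active legs. By Lemma \ref{frame}(iv) these are the two halves of one leg $e$, and the nodes are less than $\lambda$ apart along $e$. The resulting closed curve is shorter than $2\lambda<w$ and crosses $\delta_e$ an odd number of times. This contradicts (T1) for $W$.

Suppose now that $\gamma$ meets $X$. Then its ends are in $N$. No vertex of $N$ was added to a patch, so these ends lie on $\partial W$. By (T2) for $W$, $\gamma$ cuts off from $W$ a disc $P$ with at most one old gate. Assume that $P$ contains a new gate, belonging to a leg $e$. Since $\gamma$ misses $Q_e$, we have $Q_e\subseteq P$. A cycle of $\Gamma$ through $e$ is not contractible, so it leaves $P$. Hence it has a subpath in $P$ that traverses $Q_e$ and has both ends on $\gamma$. Closing this subpath along $\gamma$ gives a closed curve in $P$ that crosses $\delta_e$ an odd number of times, a contradiction. So $P$ contains no new gate, and therefore no seed. Thus $P\cap W'$ is a disc with at most one gate.
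\qed

\begin{theorem}\label{disc}
Let $G$ be a 3-connected graph embedded in a closed surface of Euler genus $g\geq1$ with face-width at least $10^6\log_2^2(2g)$. Then there is a closed disc $D$, bounded by a cycle of $G$ and containing more than three vertices, such that every component of $G-V(D)$ has exactly three neighbours. If $G$ is 4-connected, then $D$ contains all vertices of $G$.
\end{theorem}
\proof
Start with the empty layout. Its only region is $\Sigma$, which has rank $g$ and is $t$-thick for $t=10\lfloor\log_2g\rfloor+30$. In one round we apply Lemma \ref{half} to every unfinished region, and then Lemma \ref{wall} to every unfinished region that results. After a round, $t$ has dropped by $10$, the largest rank has been at least halved, and each boundary component has at most three gates. In particular the regions of rank $0$ are finished. So after at most $\lfloor\log_2g\rfloor+1$ rounds all regions are finished, and $t\geq30$ whenever the lemmas are applied.

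Each region is now a disc whose sides lie on one patch. Since $\Sigma$ is connected, there is only one patch $D$. The union of $\partial D$ and the gates contains a non-contractible cycle, so $D$ has at least $w$ vertices.

Among all layouts with one patch, all regions finished and at least $w$ vertices in the patch, choose one whose patch $D$ has the most vertices. Let $K$ be a component of $G-V(D)$. It lies in one region, which has at most three sides. If $K$ had four neighbours, two of them would lie on the same side. A path through $K$ between these two neighbours, together with a subpath of the side, bounds a disc in the region. Adding this disc to $D$ keeps all regions finished, which contradicts the choice of $D$. So $K$ has at most three neighbours. They separate $K$ from the other vertices of $D$, and both assertions follow.
\qed

\begin{theorem}\label{main}
Every 4-connected graph embedded in a closed surface of Euler genus $g\geq1$ with face-width at least $10^6\log_2^2(2g)$ has a spanning circuit graph and a spanning bipartite cactus. In particular it is prism-hamiltonian, and it has a 2-walk and a 3-tree.
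\end{theorem}
\proof
Let $G$ be such a graph, and let $H$ be its subgraph drawn in the disc $D$ of Theorem \ref{disc}. Then $H$ is a spanning plane subgraph with outer cycle $\partial D$. A vertex of $H$ not on $\partial D$ has the same neighbours in $H$ as in $G$, so its degree is at least four. For the same reason, if at most two vertices are deleted from $H$, then every remaining component meets $\partial D$. Hence $H$ is a circuit graph, and Theorem \ref{planar} applies.
\qed

The following examples show the limits of Theorem \ref{main}. They use the standard count of the components left by deleting a set of vertices, as in \cite{ahl,th}.

\begin{proposition}
\begin{itemize}
\item[(i)] Every surface of Euler genus $g\geq3$ carries 3-connected graphs of minimum degree at least four and arbitrarily large face-width that have no 2-walk.
\item[(ii)] Every surface of Euler genus $g\geq4$ carries 4-connected graphs of arbitrarily large face-width that have no Hamilton path.
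\item[(iii)] There is a constant $c>0$ such that, for infinitely many $g$, some 4-connected graph with no 2-walk embeds in a surface of Euler genus $g$ with face-width at least $c\log g$.
\end{itemize}
\end{proposition}
\proof
Deleting $n\geq1$ vertices leaves at most $2n$ components in a graph with a 2-walk, and at most $n+1$ components in a graph with a Hamilton path.

(i) Take a triangulation of large face-width with $n$ vertices. It has $2n+2g-4>2n$ faces. Insert a triangle into each face and join it to the corners as in the octahedron. Deleting the $n$ original vertices leaves one component for each face.

For (ii) and (iii), let $M$ be a simple quadrangulation with $n$ vertices and face-width at least four. Insert a vertex into each face and join it to the four corners. The result is a triangulation $M^*$ whose face-width is at least that of $M$. Since $M$ has no triangles, all triangles of $M^*$ are facial, so $M^*$ is 4-connected. Deleting $V(M)$ leaves one component for each face of $M$.

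(ii) Let $M$ be the vertex-face incidence graph of a triangulation of large face-width. It has $n+g-2\geq n+2$ faces.

(iii) By a theorem of \v Sir\'a\v n \cite{siran}, there is a constant $C$ such that for every $r$ there is a regular map with faces of length four, vertices of degree ten, at most $C^r$ edges and face-width greater than $r$. For large $r$ take this map as $M$. It has $5n/2>2n$ faces, and its Euler genus $g=2+3n/2$ tends to infinity with $r$ and is at most $C^r$.
\qed

The second logarithm in our bound comes only from the loss of thickness in Lemma \ref{wall}, which is paid once in every round. We close by asking whether it can be avoided.

\begin{problem}
Is there a constant $C$ such that every 4-connected graph embedded in a surface of Euler genus $g\geq1$ with face-width at least $C\log(2g)$ is prism-hamiltonian? Do all vertices of such a graph lie in a closed disc bounded by one of its cycles?
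\end{problem}

\end{document}
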